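\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\Eff}{{\cal E}\! f\! f}
\newcommand{\RT}{{\sf RT}}
\newcommand{\K}{{\cal K}_1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{{\rm id}}
\newcommand{\val}{{\rm val}}
\newcommand{\dar}{{\downarrow}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}
\newenvironment{proof}{\noindent{\bf Proof}. \nopagebreak}{\nopagebreak\hfill\rule{2mm}{3mm}\medskip}
\newenvironment{rlist}{\begin{enumerate}[i)]}{\end{enumerate}}
\newenvironment{arlist}{\begin{enumerate}[1)]}{\end{enumerate}}

\title{A Normal Form for Geometric Morphisms between Realizability Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

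\begin{document}
\maketitle

\begin{abstract}
Every geometric morphism between realizability toposes is shown to be a composite of four morphisms of explicit types. In particular, the realizability subtoposes of $\RT(A)$, for an arbitrary partial combinatory algebra $A$, are obtained by restricting to a generating set, dividing by a congruence and adjoining an oracle. We prove that oracles alone suffice exactly when $\RT(A)$ is a subtopos of the effective topos, and that this is also the only case in which images of geometric morphisms from realizability toposes are always realizability toposes. We determine which realizability subtoposes are retracts of oracle toposes, and which subtoposes of the effective topos have enough projectives.
\end{abstract}

\section*{Introduction}
By the work of Longley \cite{Longley}, Hofstra and van Oosten \cite{HvO} and Johnstone \cite{Johnstone}, geometric morphisms $\RT(B)\to\RT(A)$ between realizability toposes correspond to the {\em computationally dense\/} applicative morphisms $A\to B$ between partial combinatory algebras (pcas). This tells us how to recognize such a morphism. It does not tell us how to construct all of them.

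One construction is van Oosten's \cite{vO06}: adjoining to $A$ an oracle for a partial function $f$ gives a pca $A[f]$ and an inclusion $\RT(A[f])\to\RT(A)$. Faber and van Oosten proved (\cite{FvO}, Theorem 2.10) that a geometric morphism $\RT(B)\to\RT(A)$ is of this kind if it satisfies three conditions:
\begin{arlist}
\item It is an inclusion.
\item It is {\em regular}: its direct image functor is a regular functor.
\item Its applicative morphism is {\em discrete}.
\end{arlist}
From 1 and 3 alone they obtained that $\RT(B)$ is a retract of some $\RT(A[f])$. For the effective topos $\Eff$, conditions 2 and 3 are automatic, so its realizability subtoposes are the toposes $\RT(\K[f])$; Kihara and Ng \cite{KN} study the resulting degree structure. Arbitrary local operators have since been described by generalized oracles (Kihara \cite{Kihara}, Ahman and Bauer \cite{AB}), and Frey \cite{Frey} has characterized realizability toposes among categories. To our knowledge, the theorem of Faber and van Oosten has remained the best structural result on the geometric morphisms between them.

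In this paper we remove all three conditions. We show that {\em every\/} computationally dense morphism is a composite of four standard ones (theorem~\ref{normalform}). The last of these adjoins an oracle. Each of the other three can be left out precisely when the corresponding condition above holds. This gives a complete list of the realizability subtoposes of any realizability topos.

The statement about retracts turns out not to need discreteness: it holds if and only if $A$ and $B$ have the same cardinality (theorem~\ref{retract}). On the other hand, ``retract'' cannot be improved to ``equivalent'', even if $A$ has decidable equality (example~\ref{pairs}).

In the last section we find the exact range of the classification by oracles (theorem~\ref{range}). It is valid for the pcas $\K[h]$ and for no others. Every other realizability topos has a realizability subtopos whose inclusion is not regular, and receives a geometric morphism from a realizability topos whose image is not a realizability topos. Inside $\Eff$, by contrast, the classification holds under a weaker hypothesis than in \cite{FvO}: it is enough that the subtopos has enough projectives.

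Section~\ref{background} fixes notation and states the results that we take from the literature. References to \cite{FvO} follow the numbering of the arXiv version. We use the axiom of choice.

\section{Background}\label{background}
\subsection{Partial combinatory algebras}
Our conventions are those of \cite{FvO}; for standard facts see \cite{vObook}. We write $t\preceq t'$ if $t$ is defined and equal to $t'$ whenever $t'$ is defined. A {\em pca\/} is a set $A$ with a partial application and elements ${\sf k},{\sf s}$ such that ${\sf k}ab=a$, ${\sf s}ab\dar$ and ${\sf s}abc\preceq ac(bc)$. We exclude the one-element pca, whose topos is Set. Thus all pcas are infinite.

A {\em combinator\/} is an element built from ${\sf k}$ and ${\sf s}$ by application. Examples are the Booleans ${\sf T},{\sf F}$, the pairing and unpairing elements $\pi,\pi_0,\pi_1$ and the numerals $\overline n$. Tuples are coded, by means of combinators, as $[a_1,\ldots,a_n]$, and $\langle x\rangle t$ denotes abstraction. A partial function $\phi$ is {\em computable in $A$\/} if $c\vec a\preceq\phi(\vec a)$ for some $c\in A$ and all $\vec a$. Since definitions by cases and by recursion are available, we describe computable functions by informal algorithms. Kleene's first pca is $\K$, and $\Eff=\RT(\K)$.

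For families of subsets of $A$ we say that $U_i\leq V_i$ {\em uniformly\/} if a single element of $A$ maps every $U_i$ into $V_i$. We write $\simeq$ for $\leq$ in both directions. Elements are identified with singletons where convenient.

\subsection{Morphisms}
An {\em applicative morphism\/} $\gamma:A\to B$ assigns to each $a\in A$ a nonempty set $\gamma(a)\subseteq B$, in such a way that for some $r\in B$ we have $rbb'\in\gamma(aa')$ whenever $aa'\dar$, $b\in\gamma(a)$ and $b'\in\gamma(a')$. We put $\gamma(U)=\bigcup_{a\in U}\gamma(a)$, and note that $\gamma$ preserves uniform inequalities. For relations $\gamma,\gamma'$ from $A$ to $B$, $\gamma\leq\gamma'$ means that $\gamma(a)\leq\gamma'(a)$ uniformly. A relation isomorphic to an applicative morphism is applicative.

One calls $\gamma$ {\em discrete\/} if the sets $\gamma(a)$ are pairwise disjoint, and {\em projective\/} if it is isomorphic to a function. It is {\em decidable\/} if one element of $B$ maps $\gamma({\sf T})$ to ${\sf T}$ and $\gamma({\sf F})$ to ${\sf F}$; in that case $\gamma(\overline n)\simeq\overline n$ uniformly. These three properties are stable under isomorphism and composition. Up to isomorphism, $n\mapsto\overline n$ is the only decidable morphism $\K\to B$ (\cite{Longley}).

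The following theorem collects results of \cite{Longley,HvO,Johnstone} and Corollaries 1.11, 1.12, 2.3 and 2.5 of \cite{FvO}.
\begin{theorem}\label{known}
\begin{rlist}
\item Geometric morphisms $\RT(B)\to\RT(A)$ correspond, up to isomorphism and compatibly with composition, to {\em computationally dense\/} applicative morphisms $\gamma:A\to B$. These are the ones for which $\gamma g\leq\id_B$ for some function $g:B\to A$. They are decidable. The inverse image functor sends an assembly $(X,E)$ to $(X,\gamma E)$.
\item The geometric morphism is regular if and only if $\gamma$ is projective.
\item The geometric morphism is an inclusion if and only if $\gamma\delta\simeq\id_B$ for some applicative $\delta:B\to A$.
\item For computationally dense $\gamma$, the morphism $U\mapsto\gamma(U)$ between the order-pcas of nonempty subsets has a right adjoint $\gamma_*$. The relation $\delta(b)=\gamma_*(\{b\})$ is an applicative morphism with $\gamma\delta\leq\id_B$.
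\end{rlist}
\end{theorem}
In case iii) we call $\gamma$ itself an {\em inclusion}. It follows that if $\gamma_2\gamma_1$ is an inclusion, then so is $\gamma_2$. Observe also that $\gamma\delta\leq\id_B$ forces $\delta$ to be discrete. In particular the function $g$ in i) is injective.

\begin{lemma}\label{inclusion}
An applicative morphism $\gamma:A\to B$ is an inclusion if and only if $\gamma g\simeq\id_B$ for some function $g:B\to A$.
\end{lemma}
\begin{proof}
If $\gamma\delta\simeq\id_B$ and $u$ realizes $\id_B\leq\gamma\delta$, choose $g(b)\in\delta(b)$ with $ub\in\gamma(g(b))$. Conversely, suppose $\gamma g\simeq\id_B$. Then $\gamma$ is computationally dense. For $\delta$ as in \ref{known}iv) we have $g\leq\gamma_*\gamma g\leq\delta$, so $\id_B\leq\gamma g\leq\gamma\delta\leq\id_B$.
\end{proof}

\subsection{Oracles}
Let $f$ be a partial function on $A$. The pca $A[f]$ of \cite{vO06} has underlying set $A$. Its application is given by: $a\cdot^fb=c$ if there are $u_1,\ldots,u_n$ and $d_0,\ldots,d_{n-1}$, with $n\geq0$, such that
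$$a[b,u_1,\ldots,u_i]=\pi{\sf F}d_i\ \text{ and }\ f(d_i)=u_{i+1}\quad(i<n),\qquad a[b,u_1,\ldots,u_n]=\pi{\sf T}c.$$
We call the $d_i$ the {\em queries\/} and the $u_i$ the {\em answers}. The identity function $A\to A[f]$ is an inclusion, and $f$ is computable in $A[f]$. If $\gamma:A\to B$ is decidable and $f$ is {\em representable\/} with respect to $\gamma$, meaning that $\gamma(a)\leq\gamma(f(a))$ uniformly on the domain of $f$, then the same relation $\gamma$ is an applicative morphism $A[f]\to B$.

\begin{theorem}[\cite{FvO}, Theorem 2.10]\label{fvo}
If $\gamma:A\to B$ is computationally dense, discrete and projective, then the image of $\RT(B)\to\RT(A)$ is $\RT(A[f])$ for some $f$. If moreover $\gamma$ is an inclusion, then $\gamma:A[f]\to B$ is an isomorphism.
\end{theorem}

\subsection{Trees}
For $S\subseteq A$, the set $S^*\subseteq A$ of {\em trees over $S$\/} is the least set which contains
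$$\widehat{\sf k}=\pi\overline0\,\overline0,\qquad\widehat{\sf s}=\pi\overline1\,\overline0,\qquad\ell(y)=\pi\overline2y\quad(y\in S)$$
and is closed under $t\star t'=\pi\overline3(\pi tt')$. The operation $\star$ associates to the left. Trees have a unique parsing, which can be computed in $A$. The elements $y$ for which $\ell(y)$ occurs in $t$ are the {\em leaves\/} of $t$. The {\em value\/} of a tree is the partial computable function given by
$$\val(\widehat{\sf k})={\sf k},\quad\val(\widehat{\sf s})={\sf s},\quad\val(\ell(y))=y,\quad\val(t\star t')=\val(t)\val(t').$$
For each combinator $c$ we fix a leafless tree $\widehat c$ with value $c$. We write $y^\flat=\widehat{\pi_0}\star\ell(y)$, so that $\val((\pi ab)^\flat)=a$. A set $S$ {\em generates\/} $A$ if every element of $A$ is the value of a tree over $S$.

For a function $\sigma:S\to B$, let $\sigma^*(t)$ be the tree in $B$ which has the same shape as $t\in S^*$, with each leaf $y$ replaced by $\sigma(y)$.
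\begin{lemma}\label{trees}
Let $\gamma:A\to B$ be decidable and suppose that $\gamma(y)\simeq\sigma(y)$ uniformly in $y\in S$. Then $\gamma(t)\simeq\sigma^*(t)$ uniformly in $t\in S^*$.
\end{lemma}
\begin{proof}
From an element of $\gamma(t)$ we can compute in $B$ which constructor was used last in $t$, by decidability. We can also compute elements of $\gamma(u)$ for the arguments $u$ of that constructor. Conversely, from these data we can compute an element of $\gamma(t)$. So both inequalities are realized by a recursion on the tree, using the hypothesis at the leaves.
\end{proof}

\section{The normal form}
We begin with the two constructions that are needed besides oracles.

\subsection{Restriction to a generating set}
\begin{definition}\em
Let $S$ generate $A$. The {\em restriction\/} $A|_S$ is the set $S^*$ with the application $t\circ t'=\val(t)\,t'$, defined when the right hand side is defined and belongs to $S^*$. We put
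$$\delta_S(t)=t,\qquad\gamma_S(a)=\{t\in S^*\mid\val(t)=a\}.$$
\end{definition}

\begin{proposition}\label{restriction}
$A|_S$ is a pca, and $\gamma_S:A\to A|_S$ and $\delta_S:A|_S\to A$ are applicative morphisms satisfying $\gamma_S\delta_S\simeq\id$ and $\delta_S\gamma_S\leq\id$.
\end{proposition}
\begin{proof}
Let $E\in A$ compute $\val$, and let $L,P$ be combinators computing $\ell$ and $\star$. By recursion there is $Q\in A$ such that $Qt\in S^*$ and $\val(Qt)=t$ for all $t\in S^*$. Namely, put $Q\ell(y)=\widehat L\star\ell(y)$ and $Q(t\star t')=\widehat P\star Qt\star Qt'$, and use fixed leafless trees for $\widehat{\sf k}$ and $\widehat{\sf s}$.

We claim that for $c\in A$ and $n\geq1$ there is $t\in S^*$ such that, for all $t_1,\ldots,t_n\in S^*$, the term $t\circ t_1\circ\cdots\circ t_{n-1}$ is defined, and
$$t\circ t_1\circ\cdots\circ t_n=ct_1\cdots t_n$$
whenever the right hand side lies in $S^*$. For $n=1$ take any tree with value $c$. For $n+1$ we may assume, by abstraction, that $ct_1\cdots t_n$ is always defined. Choose a tree $t_c$ with value $c$, and apply the case $n$ to an element computing
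$$(t_1,\ldots,t_n)\mapsto t_c\star Qt_1\star\cdots\star Qt_n.$$
This tree has value $ct_1\cdots t_n$, so the claim follows.

Applied to ${\sf k}$ and to $\langle xyz\rangle E(Exz)(Eyz)$, the claim shows that $A|_S$ is a pca. Applied to $P$, it gives a realizer for $\gamma_S$. Applied to $E$ and $Q$, it gives $\gamma_S\delta_S\leq\id$ and $\id\leq\gamma_S\delta_S$. Finally, $E$ realizes both $\delta_S$ and the inequality $\delta_S\gamma_S\leq\id$.
\end{proof}

Thus $\gamma_S$ is a discrete inclusion. Its left adjoint $\delta_S$ is computationally dense, discrete and projective. The induced morphism $\RT(A)\to\RT(A|_S)$ is a local geometric morphism, whose centre is the inclusion given by $\gamma_S$.

\subsection{Quotients}
A {\em congruence\/} on $A$ is an equivalence relation $\theta$ which does not relate ${\sf T}$ to ${\sf F}$, and such that $a\,\theta\,a'$ and $b\,\theta\,b'$ imply $ab\,\theta\,a'b'$ whenever both sides are defined. Homomorphic images of pcas were studied by Bethke and Klop \cite{BK}. Our congruences need not respect definedness, so we cannot simply use the induced application on the classes. An oracle repairs this.

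\begin{proposition}\label{quotient}
For every congruence $\theta$, the set $A/\theta$ has a pca structure for which the projection $A\to A/\theta$ is an inclusion, and for which every decidable single-valued morphism $q:A\to B$ that is constant on classes induces an applicative morphism $A/\theta\to B$.
\end{proposition}
\begin{proof}
Choose representatives for the classes, with ${\sf T}$ and ${\sf F}$ among them. If $a'b'\dar$ for some $a'\,\theta\,a$ and $b'\,\theta\,b$, let $a\bullet b$ be the representative of $a'b'$. This depends only on the classes of $a$ and $b$. Put $e(\pi ab)=a\bullet b$.

Let $U\in A[e]$ carry out the following algorithm on input $a,b$. Having found $u_1,\ldots,u_i$, it computes
$$x=a\bullet[b,u_1,\ldots,u_i],\qquad d=\pi_1\bullet x.$$
If $\pi_0\bullet x={\sf T}$ it returns $d$. If $\pi_0\bullet x={\sf F}$ it continues with $u_{i+1}=(\pi_0\bullet d)\bullet(\pi_1\bullet d)$.

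Suppose $a'\,\theta\,a$, $b'\,\theta\,b$ and $a'\cdot^eb'=c$. By induction on $i$, the $u_i$ are the answers in this computation. Indeed, if $a'[b',u_1,\ldots,u_i]=\pi{\sf F}(\pi vw)$, then $x$ is equivalent to this element, so $\pi_0\bullet x={\sf F}$, $d\,\theta\,\pi vw$ and $u_{i+1}=v\bullet w$. In the last round we find $d\,\theta\,c$. Hence $U\cdot^ea\cdot^eb$ is defined and equivalent to $c$.

Therefore we get a well-defined application on $A/\theta$: apply the class of $a$ to the class of $b$ by taking the class of $a'\cdot^eb'$, for any members $a',b'$ for which this is defined. By what we have just shown, $U$ computes this application on arbitrary members. So the classes of the elements ${\sf k}$ and $\langle xyz\rangle U(Uxz)(Uyz)$ of $A[e]$ make $A/\theta$ a pca. The projection $A[e]\to A/\theta$ preserves application, so $A\to A/\theta$ is applicative. It is a surjective function, hence an inclusion by lemma~\ref{inclusion}.

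Let $q$ be as stated, with realizer $r$. Then $q(a\bullet b)=r\,q(a)\,q(b)$ whenever $a\bullet b$ is defined. So $e$ is representable with respect to $q$, and $q$ is applicative on $A[e]$. A realizer for this also realizes the induced map on $A/\theta$.
\end{proof}

\subsection{The factorization}
\begin{theorem}\label{normalform}
The computationally dense morphisms $\gamma:A\to B$ are, up to isomorphism, precisely the composites
$$A\;\cong\;C|_R\;\xrightarrow{\ \delta_R\ }\;C\;\xrightarrow{\ \gamma_S\ }\;C|_S\;\longrightarrow\;(C|_S)/\theta\;\longrightarrow\;\big((C|_S)/\theta\big)[f]\;\cong\;B$$
where $C$ is a pca, $R$ and $S$ generate $C$, $\theta$ is a congruence and $f$ is a partial function. Moreover:
\begin{rlist}
\item The step $\delta_R$ can be omitted if and only if $\gamma$ is an inclusion.
\item The step $\gamma_S$ can be omitted if and only if $\gamma$ is projective.
\item The quotient can be omitted if and only if $\gamma$ is discrete.
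\end{rlist}
Those omissions which are possible can be made simultaneously.
\end{theorem}
\begin{proof}
All four steps are computationally dense. All but the first are inclusions, all but the second are projective, and all but the third are discrete. This proves that the composites are computationally dense, and gives the ``only if'' parts. We now factor a given $\gamma$.
\medskip

\noindent{\em Reduction to an inclusion.} Let $\gamma g\leq\id_B$. Give $A\times B$ the coordinatewise application (this is the coproduct of Zoethout \cite{Zoethout}). Since $g$ is injective, we can define a partial function $e$ on $A\times B$ by
$$e\big(\pi a\,g(b),{\sf k}\big)=(a,b).$$
Put $C=(A\times B)[e]$ and
$$\iota(a)=(a,{\sf k}),\qquad\rho(a,b)=a,\qquad\gamma'(a,b)=\{\pi cb\mid c\in\gamma(a)\}.$$
The function $\iota$ is applicative into $A\times B$, with realizer $({\sf skk},{\sf k})$, and hence into $C$. Both $\rho$ and $\gamma'$ are decidable applicative morphisms on $A\times B$. The function $e$ is representable with respect to $\rho$, by $\pi_0$. It is representable with respect to $\gamma'$, because an element of $\gamma(\pi a\,g(b))$ yields both $b$ and an element of $\gamma(a)$. So we have morphisms $\rho:C\to A$ and $\gamma':C\to B$, with $\rho\iota=\id_A$ and $\gamma'\iota\simeq\gamma$. As $\gamma'({\sf k},b)\simeq b$ uniformly, $\gamma'$ is an inclusion by lemma~\ref{inclusion}. It is projective if $\gamma$ is, and discrete if $\gamma$ is.

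We must identify $\iota$ with some $\delta_R$. Let $m\in C$ compute $e$. Every element of $C$ has the form $m\,\iota(a)$. Hence $\iota$ is computationally dense, and so decidable. Hence also, if $\tau(a)=\pi\,\iota(a)\,m$ (computed in $C$), then $R=\tau(A)$ generates $C$. We have $\tau\simeq\iota$, and $\tau^*:A^*\to R^*$ is a bijection. If $\chi$ is its inverse, lemma~\ref{trees} gives $\delta_R\simeq\iota\chi$.

Put $\phi=\gamma_R\iota$ and $\psi=\rho\delta_R$. Then $\psi\simeq\chi$, so
$$\phi\psi\simeq\gamma_R\iota\chi\simeq\gamma_R\delta_R\simeq\id.$$
Further, $\delta_R\phi\leq\iota$ by \ref{restriction}, and $\iota\leq\delta_R\phi$ since $\tau(a)^\flat\in\gamma_R(\iota(a))$ is computable from $\iota(a)$. So $\delta_R\phi\simeq\iota$ and $\psi\phi\simeq\rho\iota=\id$. Thus $\phi:A\to C|_R$ is an isomorphism, as required.

If $\gamma$ was an inclusion already, skip this step and take $C=A$, $\gamma'=\gamma$.
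\medskip

\noindent{\em Reduction to a single-valued inclusion.} By lemma~\ref{inclusion} there is an injection $g':B\to C$ with $\gamma'g'\simeq\id_B$. Put
$$S=\{\pi c\,g'(b)\mid c\in C,\ b\in\gamma'(c)\},\qquad\sigma(\pi c\,g'(b))=b.$$
The set $S$ generates $C$. We claim that $\gamma'(y)\simeq\sigma(y)$ uniformly in $y=\pi c\,g'(b)\in S$. From an element of $\gamma'(y)$ we get one of $\gamma'(g'(b))$, and hence $b$. Conversely, $b$ is itself an element of $\gamma'(c)$, and it yields an element of $\gamma'(g'(b))$. Together these give an element of $\gamma'(y)$.

By lemma~\ref{trees}, the function $q=\sigma^*$ is isomorphic to $\gamma'\delta_S$, so it is a decidable applicative morphism $C|_S\to B$. We have $q\gamma_S\simeq\gamma'\delta_S\gamma_S\leq\gamma'$. For the reverse inequality let $b\in\gamma'(c)$ and $y=\pi c\,g'(b)$. Then $y^\flat\in\gamma_S(c)$, and $q(y^\flat)=q(\widehat{\pi_0})\star\ell(b)$ is computable from $b$. So $q\gamma_S\simeq\gamma'$, and therefore $q$ is an inclusion. If $\gamma'$ is discrete, then $\sigma$ and $q$ are injective.

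If $\gamma'$ was projective already, skip this step and let $q$ be a function isomorphic to $\gamma'$. Again $q$ is injective if $\gamma'$ is discrete.
\medskip

\noindent{\em The last two steps.} If $r$ realizes $q$, then $q(tt')=r\,q(t)\,q(t')$ whenever $tt'$ is defined in the domain of $q$. Since $q$ is also decidable, its kernel is a congruence $\theta$. By proposition~\ref{quotient}, $q$ factors through the quotient by an injective single-valued morphism, which is again an inclusion. If $q$ was injective, no quotient is needed. Theorem~\ref{fvo} finishes the proof.
\end{proof}

\begin{corollary}\label{subtoposes}
Let $A$ be any pca.
\begin{rlist}
\item The realizability subtoposes of $\RT(A)$ are precisely the subtoposes $\RT\big(((A|_S)/\theta)[f]\big)$.
\item Those with a regular inclusion are precisely the $\RT((A/\theta)[f])$, and those with a discrete inclusion are precisely the $\RT((A|_S)[f])$.
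\item The image of a regular geometric morphism $\RT(B)\to\RT(A)$ has the form $\RT((A/\theta)[f])$.
\end{rlist}
\end{corollary}
\begin{proof}
Only iii) needs an argument. The applicative morphism may be taken single-valued. It factors through the quotient by its kernel, via an injective, computationally dense morphism. Apply theorem~\ref{fvo} to the latter.
\end{proof}

\subsection{Retracts}
If $\gamma:A\to B$ is computationally dense then $|B|\leq|A|$, and if it is discrete then $|A|\leq|B|$. So the next theorem contains the statements about retracts of $\RT(A[f])$ in \cite{FvO}, 2.10iii) and 2.11.

\begin{theorem}\label{retract}
Let $\gamma:A\to B$ be computationally dense, with $|A|=|B|$. Then for some $f$, the morphism $\gamma$ factors through $A[f]$ and there is a computationally dense $\delta:B\to A[f]$ with $\gamma\delta\leq\id_B$. If $\gamma$ is an inclusion, we can have $\gamma\delta\simeq\id_B$.

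Consequently, a realizability subtopos $\RT(B)$ of $\RT(A)$ is a retract of some $\RT(A[f])$ if and only if $|B|=|A|$. For countable $A$ this is always the case.
\end{theorem}
\begin{proof}
Take $\delta:B\to A$ from \ref{known}iv), or from \ref{known}iii) if $\gamma$ is an inclusion. It is discrete. Choose an injection $j:A\to B$ and elements $b_a\in\gamma(a)$, and put $h(a)=\pi b_a\,j(a)$. The sets $\delta(h(a))$ are pairwise disjoint, so we can define $f(x)=a$ for $x\in\delta(h(a))$.

For such $x$, an element of $\gamma(x)$ yields $h(a)$, because $\gamma\delta\leq\id_B$. It therefore yields $b_a\in\gamma(f(x))$. So $f$ is representable with respect to $\gamma$, and $\gamma$ factors through $A[f]$. In $A[f]$ the function $f$ realizes $\delta h\leq\id$, so $\delta:B\to A[f]$ is computationally dense.

Conversely, any geometric morphism $\RT(A[f])\to\RT(B)$ gives $|A|\leq|B|$.
\end{proof}

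\begin{example}\label{pairs}\em
We give a pca $A$ with computable equality, and a realizability subtopos of $\RT(A)$ which is not even equivalent as a category to any $\RT(A[f])$.

Call $w$ an {\em unordered pairing\/} if $w(u,v)=w(u',v')$ holds exactly when $\{u,v\}=\{u',v'\}$. Having a computable unordered pairing passes from $A$ to $A[f]$. It is also invariant under equivalence of toposes. Indeed, by theorem~\ref{known} an equivalence is given by injective single-valued morphisms $\phi,\psi$ which are inverse up to isomorphism, and then $(u,v)\mapsto\phi(w(\psi(u),\psi(v)))$ is a computable unordered pairing.

Let $X$ be countably infinite. Let $A_0$ be the set of closed weak normal forms of combinatory logic, over the following constants, defined inductively: the elements of $X$, and a constant $c_{\{u,v\}}$ for all $u,v\in A_0$. Let $uv$ be the normal form of the juxtaposition, if it exists. By the Church--Rosser theorem $A_0$ is a pca. Let $A=A_0[e]$, where $e$ encodes equality and the unordered pairing $(u,v)\mapsto c_{\{u,v\}}$. Permutations of $X$ act on $A$ by automorphisms, and each element of $A$ involves only finitely many members of $X$.

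Let $S$ consist of $X$, the elements ${\sf k},{\sf s}$ of $A_0$, and two elements of $A$ which compute the application of $A_0$ and the unordered pairing. By induction on terms, $S$ generates $A$. Suppose that $b\in A|_S$ computes an unordered pairing. Choose a finite $X_0\subseteq X$ such that every permutation fixing $X_0$ pointwise also fixes $b$, the elements of $S\setminus X$, and the elements ${\sf k},{\sf s}$ of $A$. Such permutations act on $A|_S$ as automorphisms, by renaming leaves.

Take distinct $x,y,z\in X\setminus X_0$ and put $t=b\circ\ell(x)\circ\ell(y)$. As $t$ is fixed by the transposition $(x\,y)$, $y$ is not a leaf of $t$. As $t$ is fixed by $(z\,z')$ for $z'$ outside $X_0\cup\{x,y,z\}$, neither is $z$. So $t$ is fixed by $(y\,z)$, which gives $t=b\circ\ell(x)\circ\ell(z)$, a contradiction. Hence $\RT(A|_S)$ is as desired.
\end{example}

\section{When oracles suffice}
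Faber and van Oosten give one geometric morphism which is not regular, namely $\Eff\to\RT({\cal K}_2^{\rm rec})$ (\cite{FvO}, Example 2.6). The next theorem shows that such behaviour is the rule.

\begin{theorem}\label{range}
For a pca $A$ the following are equivalent:
\begin{rlist}
\item $A$ is isomorphic to $\K[h]$ for some partial function $h$; that is, $\RT(A)$ is a subtopos of $\Eff$.
\item Every geometric morphism $\RT(B)\to\RT(A)$ is regular.
\item Every realizability subtopos of $\RT(A)$ is one of the subtoposes $\RT(A[f])$.
\item Every subtopos of $\RT(A)$ with enough projectives is degenerate, or Set, or one of the subtoposes $\RT(A[f])$.
\item The image of every geometric morphism $\RT(B)\to\RT(A)$ is a realizability topos.
\end{rlist}
If i) fails, then ii)--v) have counterexamples given by discrete morphisms.
\end{theorem}
We prove three propositions, and deduce the theorem at the end of the section.

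\subsection{A diagonal construction}
In this subsection and the next, $A$ is a pca which is not isomorphic to any $\K[h]$. We shall construct generating sets by successive extension. The method is in the spirit of the generic copies of \cite{AKMS} and of the arguments with partial oracles in \cite{KN}.

Write $a^z=\pi a\overline z$, and call $z$ the {\em label\/} of this element. Write $\Delta y$ for the constant sequence with value $y$. A {\em thread over $a$\/} is a sequence $x(n)=a^{\alpha(n)}$, where $\alpha:\N\to\N$ is constant except at no more than one argument. A set $X$ of threads is {\em full\/} if it contains a thread over every $a\in A$. In that case each of the sets $X_n=\{x(n)\mid x\in X\}$ generates $A$.

\begin{definition}\em
A {\em test\/} consists of a set $I$, equal to $\{0\}$ or to $\N$, a function $\nu$ from threads to $I$, and a partial $A$-valued function $\Phi(n,x)$ of $n\in I$ and threads $x$, such that $(\overline n,a^z)\mapsto\Phi(n,\Delta a^z)$ is computable in $A$. A full set $X$ {\em passes\/} the test if for every $x\in X$, over $a$ say:
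\begin{enumerate}[(a)]
\item $\Phi(n,x)\in\gamma_{X_n}(a)$ for all $n\in I$;
\item $\Phi(\nu(x),x')=\Phi(\nu(x),x)$ for every $x'\in X$ over $a$ which agrees with $x$ at all arguments other than $\nu(x)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{diagonal}
Given at most $|A|$ tests, there is a full set which passes none of them.
\end{lemma}
\begin{proof}
Let $\kappa=|A|$. We build $X$ in $\kappa$ stages. At each stage we add finitely many threads and {\em forbid\/} at most one pair $(n,y)$, which is a promise that $y$ will never be in $X_n$. A number is {\em new\/} if it has not yet occurred as a label in a thread of $X$ or in a forbidden pair. Besides keeping our promises, we ensure that after each stage:
\begin{arlist}
\item if $(n,b^j)$ is forbidden, then $X$ contains a thread over $b$;
\item if $\kappa=\aleph_0$, then entries of threads in $X$ which have the same label are equal.
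\end{arlist}
Stage $\xi$ first deals with the $\xi$-th test, as described below. It then supplies a thread over $b$, unless there is one already, when $b$ is the $\xi$-th element of $A$ or a pair $(n,b^j)$ has just been forbidden. By 1), at most one forbidden pair concerns such a $b$. So we can add a constant thread whose label avoids this pair, and is new if $\kappa=\aleph_0$. The final $X$ is therefore full.

Let $(I,\nu,\Phi)$ be the test, and let $Y$ be the set of entries of the threads added so far. Then $|Y|<\kappa$. We claim that there are $a\in A$ and distinct numbers $z,z'$, new if $\kappa=\aleph_0$, such that $a^z$ and $a^{z'}$ occur neither in $Y$ nor in a forbidden pair, and such that for $x=\Delta a^z$ the following holds:
\begin{itemize}
\item[$(*)$] If all the $\Phi(n,x)$, $n\in I$, are trees over $Y\cup\{a^z\}$ with value $a$, then $a^z$ is a leaf of each of them.
\end{itemize}

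If $\kappa$ is uncountable, choose an $a$ which is not the value of a tree over $Y$. There is no thread over $a$ yet, so by 1) we can take $z=0$ and $z'=1$.

If $\kappa=\aleph_0$, fix new $z,z'$ and suppose that $(*)$ fails for every $a$. On input $a$, compute $\Phi(n,\Delta a^z)$ for successive $n\in I$, until a tree appears in which the label $z$ does not occur. This terminates with a tree over $Y$ of value $a$. From it, compute the numeral of a number $g(a)$ which codes its shape and the labels of its leaves. Since $Y$ is finite, 2) allows us to compute the tree back from this numeral, and hence to compute $a$. So $\overline{g(a)}\simeq a$ uniformly. By lemma~\ref{inclusion}, the discrete and projective morphism $n\mapsto\overline n$ is an inclusion $\K\to A$. Theorem~\ref{fvo} gives $A\cong\K[h]$, contrary to assumption. This proves the claim.

By $(*)$, one of the following three cases applies.

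{\em Some $\Phi(n,x)$ is undefined, or is not a tree with value $a$.} Add $x$. Then (a) fails.

{\em Some $\Phi(n,x)$ is a tree with a leaf $y\notin Y\cup\{a^z\}$.} Add $x$ and forbid $(n,y)$. Then (a) fails.

{\em Every $\Phi(n,x)$ is a tree having $a^z$ as a leaf.} Let $n=\nu(x)$, and let $x'$ be obtained from $x$ by putting $x'(n)=a^{z'}$. If $\Phi(n,x')=\Phi(n,x)$, add $x'$ and forbid $(n,a^z)$; then (a) fails for $x'$. Otherwise add both $x$ and $x'$; then (b) fails.

In each case all promises are kept, and 2) is preserved.
\end{proof}

\begin{proposition}\label{nonregular}
There is a generating set $S\subseteq A$ for which $\gamma_S$ is not projective.
\end{proposition}
\begin{proof}
For $p\in A$ consider the test with $I=\{0\}$ and $\Phi(0,x)=p\,(x(0)^\flat)$. Let $X$ be full and pass none of these, and put $S=X_0$. Suppose $\gamma_S$ is isomorphic to a function. Composing the realizers of the two inequalities, we find $t\in A|_S$ which, for each $a$, sends all elements of $\gamma_S(a)$ to one and the same element of $\gamma_S(a)$. Then $X$ passes the test for $p=\val(t)$, a contradiction.
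\end{proof}

\subsection{Images}
\begin{proposition}\label{image}
There is a discrete, computationally dense $\gamma:A\to B$ such that the image of $\RT(B)\to\RT(A)$ is not a realizability topos.
\end{proposition}
\begin{proof}
{\em The pca $B$.} Let $A^\omega$ be the set of sequences $u:\N\to A$ for which $\overline n\mapsto u(n)$ is computable in $A$. It has cardinality $|A|$ and contains all threads. Give it the coordinatewise application, defined when it is defined in every coordinate. It is a pca with $\Delta{\sf k}$ and $\Delta{\sf s}$, so pairs and trees are formed coordinatewise. Put
$$e\big(\pi(\Delta\overline n)u\big)=\Delta u(n),\qquad B=A^\omega[e],$$
and write $\cdot$ for the application of $B$. We need two facts.

First, $\rho(u)=\{c\in A\mid c\overline n=u(n)\text{ for all }n\}$ is a decidable applicative morphism $A^\omega\to A$, with respect to which $e$ is representable. So it is applicative on $B$. Since ${\sf k}y\in\rho(\Delta y)$, it follows that for each $q\in B$ the partial function $(\overline n,y)\mapsto(q\cdot\Delta\overline n\cdot(\Delta y)^\flat)(0)$ is computable in $A$.

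Second, say that the computation of $p\cdot u$ {\em inspects\/} $n$ if it has a query of the form $\pi(\Delta\overline n)v$. Suppose that $p\cdot u$ and $p\cdot u'$ are defined, that the first computation does not inspect $n>0$, and that $u$ and $u'$ agree outside $n$. Then $p\cdot u$ and $p\cdot u'$ agree outside $n$. For, as long as the two computations have received the same answers, their next moves agree outside $n$. Comparing coordinate $0$, we see that either both halt, or both inspect the same $j$. In the latter case $j\neq n$, so the next answers are again equal.
\medskip

\noindent{\em The morphism $\gamma$.} For $p,q\in B$ define a test by $I=\N$ and
$$\Phi(n,x)=(q\cdot\Delta\overline n\cdot x^\flat)(0).$$
Let $\nu(x)$ be the least $n>0$ not inspected by $p\cdot x^\flat$, or $1$ if $p\cdot x^\flat$ is undefined. By the first fact this is a test. Let $X\subseteq A^\omega$ be full and pass none of these tests. Forming trees and values in $A^\omega$, put
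$$\gamma(a)=\{u\in X^*\mid\val(u)=\Delta a\}.$$
This set contains $x^\flat$ for every $x\in X$ over $a$. The operation $\star$ shows that $\gamma:A\to B$ is applicative, and it is clearly discrete. It is computationally dense: if $c\in\rho(v)$, then from an element of $\gamma(c)$ we compute $\Delta c$, and applying this in $A^\omega$ to the sequence $(\overline n)_n$ gives $v$.

From $\Delta\overline n$ and $u\in X^*$ we can compute in $B$ an element of $\gamma(u(n))$, by recursion on $u$. At $\star$ we use $\widehat P$ as in the proof of \ref{restriction}, and the constants are trivial. At $\ell(x)$, with $x(n)=a^z$, we use $e$ to find $\Delta\overline z$. From this we compute a leafless tree $t_z$ with value $\Delta\overline z$, and we return $\widehat L\star(\widehat\pi\star x^\flat\star t_z)$.

Put $G(n,a)=\gamma_{X_n}(a)$, regarded as a subset of $A$. If $u\in\gamma(a)$ then $u(n)\in G(n,a)$. Hence, uniformly in $n$ and $a$,
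\begin{equation}\label{G}
\gamma(\pi\overline na)\leq\gamma(G(n,a)).
\end{equation}

\noindent{\em The image.} Suppose that the image is equivalent to $\RT(C)$. Then $\gamma\simeq\varepsilon\eta$, where $\eta:A\to C$ is an inclusion and $\varepsilon$ induces a surjection. As $\gamma$ is discrete, so is $\eta$. Choose $g:C\to A$ with $\eta g\simeq\id_C$.

The inverse image of a surjection reflects the order on subobjects, so (\ref{G}) also holds with $\eta$ in place of $\gamma$. Thus from $\overline n$ and $c\in\eta(a)$ we can compute in $C$ an element of $\eta(w)$, for some $w\in G(n,a)$. By discreteness, $w=w(n,c)$ is determined by $n$ and $c$. Using the two inequalities in $\eta g\simeq\id_C$ we obtain, uniformly in $a$, $n$ and $c\in\eta(A)$,
$$\eta(a)\leq\eta\big(g(\eta(a))\big),\qquad\eta\big(\pi\overline n\,g(c)\big)\leq\eta\big(w(n,c)\big).$$
Applying $\varepsilon$, we get the same inequalities with $\gamma$ in place of the outer $\eta$'s. So from $u\in\gamma(a)$ we can compute in $B$ an element of $\gamma(g(c_u))$, for some $c_u\in\eta(a)$. From that and $\Delta\overline n$ we can compute an element of $\gamma(w(n,c_u))$. Taking values of these trees, we find $p,q\in B$ such that
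$$p\cdot u=\Delta g(c_u),\qquad q\cdot\Delta\overline n\cdot u=\Delta w(n,c_u).$$

Now $X$ passes the test for $p,q$. Condition (a) holds because $w(n,c_u)\in G(n,a)$. For $x,x'$ as in (b), the second fact shows that the constant sequences $p\cdot x^\flat$ and $p\cdot x'^{\flat}$ are equal. Since $g$ is injective, $c_{x^\flat}=c_{x'^{\flat}}$, and (b) follows. This contradicts the choice of $X$.
\end{proof}

\subsection{Subtoposes with enough projectives}
A topos has {\em enough projectives\/} if every object is a quotient of a projective one. All realizability toposes have this property.

We recall some facts about $\Eff$. A subtopos is given by a local operator $J:{\cal P}(\N)\to{\cal P}(\N)$, which may be taken to preserve inclusions (\cite{LvO}, Remark 2.1). If the subtopos is neither degenerate nor Set, then $J(\emptyset)=\emptyset$ and the sets $J(\{n\})$ are pairwise disjoint (\cite{Hyland}, section 16). If in addition $J$ preserves unions, then the subtopos is $\RT(\K[f])$ for some $f$ (\cite{FvO}, Theorem 3.2 and Proposition 3.8).

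\begin{proposition}\label{projectives}
A subtopos of $\Eff$ with enough projectives is degenerate, or Set, or of the form $\RT(\K[f])$.
\end{proposition}
\begin{proof}
Let $J$ be its local operator, and exclude the first two cases. Write $U_i\leq_JV_i$ if $U_i\leq J(V_i)$ uniformly. Call a partial function $v$ {\em $J$-computable\/} if $\{n\}\leq_J\{v(n)\}$ on its domain. Such functions are closed under composition and, by the recursion theorem, under iteration.

A {\em problem on\/} $D\subseteq\N$ is a set $\cal F$ of pairs $(n,V)$, whose first components make up $D$, such that $\{n\}\leq_JV$ uniformly on $\cal F$. A {\em solution\/} is a $J$-computable $v$ with $v(n)\in V$ for all $(n,V)\in\cal F$. It suffices to solve the problem
$${\cal U}=\{(m,V)\mid m\in J(V)\}$$
on $M=J(\N)$. For then $J$ is isomorphic to $V\mapsto\bigcup_{n\in V}J(\{n\})$, which preserves unions.
\medskip

\noindent{\em Covers.} We show that for every $D\subseteq\N$ there are sets $D'\subseteq D''\subseteq\N$ and a $J$-computable $\psi:D''\to D$ with these properties:
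\begin{enumerate}[(a)]
\item $\{n\}\leq_JW_n$ uniformly in $n\in D$, where $W_n=D'\cap\psi^{-1}(n)$.
\item For every problem $\cal F$ on $D''$ there is a $J$-computable $v$ such that $v(k)\in V$ whenever $(k,V)\in\cal F$ and $k\in D'$.
\end{enumerate}
The sheafification $L(X,E)$ of an assembly is $(X,JE)$. A map $\phi:L(X,E)\to L(Y,E')$ is an epimorphism of sheaves exactly when $E'(y)\leq_J\bigcup_{\phi(x)=y}E(x)$. Every sheaf is a quotient of some $L(X,p)$ with $(X,p)$ {\em partitioned}, that is, with a single realizer $p(x)$ for each $x$. A projective sheaf is a retract of such an object, so it is an equalizer of two of its endomorphisms, and is again of this form.

Let $\Lambda$ be a set with $|\Lambda|>2^{\aleph_0}$, and make $D\times\Lambda$ an assembly by letting $n$ realize $(n,\xi)$. Choose an epimorphism $\phi=(\phi_0,\phi_1)$ from a projective $L(X,p)$ to $L(D\times\Lambda)$, and put $D''=p(X)$. Since $\{p(x)\}\leq_J\{\phi_0(x)\}$ and the sets $J(\{n\})$ are disjoint, $\phi_0=\psi p$ for a $J$-computable $\psi$.

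Let $D'$ consist of those $k$ for which $|p^{-1}(k)|\geq2^{\aleph_0}$. The other fibres have at most $2^{\aleph_0}$ elements in all, so some $\xi\in\Lambda$ is not in their image under $\phi_1$. The criterion for epimorphisms, at the points $(n,\xi)$, gives (a).

For (b), choose sets $V_x$ with $(p(x),V_x)\in\cal F$, in such a way that every $(k,V)\in\cal F$ with $k\in D'$ occurs. The fibres over $D'$ are large enough for this. Consider the assembly of pairs $(x,j)$ with $j\in V_x$, realized by $\pi\,p(x)\,j$. Its projection to $(X,p)$ becomes an epimorphism of sheaves, and so it splits. This gives $j_x\in V_x$ with $\{p(x)\}\leq_J\{j_x\}$. By disjointness again, $j_x=v(p(x))$ for a $J$-computable $v$.
\medskip

\noindent{\em Total problems.} Take $D=\N$. The pairs $(k,W_{\psi(k)+1})$ form a problem on $D''$, so (b) gives a $J$-computable function mapping each $W_n$ into $W_{n+1}$. Iterating it from an element of $W_0$, we get a $J$-computable $n\mapsto k_n\in W_n$. Given a problem $\cal F$ on $\N$, apply (b) to $\{(k,V)\mid(\psi(k),V)\in{\cal F}\}$. Then $n\mapsto v(k_n)$ solves $\cal F$. It follows that every problem on an infinite recursive set has a solution.
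\medskip

\noindent{\em The problem $\cal U$.} Fix $m_0\in M$. Identify $\N$, recursively, with the set of sequences that are eventually equal to $m_0$, and write $(n)_i$ for the entries of $n$. Let
$$R_e=\{n\mid(n)_i=m_0\text{ for all }i<e\}.$$
For each $e$ choose, if possible, some $n_e\in R_e$ such that $en_e$ (computed in $\K$) is undefined or not in $M$. Let $D$ consist of these $n_e$, together with all $n$ whose entries lie in $M$. Take $D',D'',\psi$ for this $D$, and let $e$ realize (a).

Then $en\in J(W_n)\subseteq M$ for all $n\in D$, so $n_e$ does not exist. Therefore
$$\{(n,W)\mid n\in R_e,\ en\in J(W)\}$$
is a problem on the infinite recursive set $R_e$. Let $w$ solve it. Then $w(n)\in W_n$ for all $n\in D\cap R_e$.

Next, $(n)_e\in M$ for all $n\in D$, with finitely many exceptions, which are among the $n_i$ with $i<e$. Consider the pairs $(k,V)$ with $k\in D''$ and $(\psi(k))_e\in J(V)$, together with the pairs $(k,\N)$ for which $\psi(k)$ is an exception. They form a problem on $D''$, since the exceptions can be listed in advance. Let $v$ be given by (b).

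For $m\in M$ let $n(m)\in D\cap R_e$ be the sequence with $m$ at place $e$ and $m_0$ elsewhere. Then $m\mapsto v(w(n(m)))$ solves $\cal U$.
\end{proof}

\noindent{\bf Proof of theorem~\ref{range}}. The two forms of i) are equivalent by \cite{FvO}, Corollary 2.11. Suppose $A=\K[h]$. A computationally dense morphism on $A$ is also a decidable morphism on $\K$, so it is isomorphic to $n\mapsto\overline n$. It is therefore discrete and projective, and theorems \ref{known} and \ref{fvo} give ii), iii) and v). A subtopos of $\RT(A)$ is a subtopos of $\Eff$, so iv) follows from proposition~\ref{projectives} and iii).

Suppose i) fails. By proposition~\ref{nonregular} there is a discrete inclusion $\RT(A|_S)\to\RT(A)$ which is not regular. Since the inclusions $\RT(A[f])\to\RT(A)$ are regular, this refutes ii), iii) and iv). Proposition~\ref{image} refutes v).\hfill\rule{2mm}{3mm}

\end{document}
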